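\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{thr}{Theorem}
\newtheorem{obs}[thr]{Observation}
\newtheorem{claim}[thr]{Claim}

\def\cb{\chi_{\mathrm B}}
\def\Sh{\mathcal{S}}
\def\Go{\mathbb{G}_0}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\begin{document}

\title[The weak Hedetniemi conjecture for Borel graphs]{Counterexamples to the weak Hedetniemi conjecture for Borel graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two graphs of infinite Borel chromatic number can have a product of Borel chromatic number three, and the product can have a finite Borel coloring even if the Borel chromatic number of one of them is uncountable.
\end{abstract}

\maketitle

A \textit{Borel graph} is a simple graph on a standard Borel space whose adjacency relation is a Borel set. Its \textit{Borel chromatic number} $\cb$ is the least number of independent Borel sets that cover the vertices, and it is called uncountable if countably many such sets do not suffice~\cite{KST}. In the \textit{tensor product} $G\times H$, two elements of $V(G)\times V(H)$ are joined when they are adjacent in both coordinates. The two projections are Borel homomorphisms, and hence
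$$\cb(G\times H)\leqslant\min\{\cb(G),\cb(H)\}.\eqno{\mathrm{(B)}}$$

For finite graphs, equality in (B) is the conjecture of Hedetniemi~\cite{Hed}. It holds if the minimum is at most four~\cite{EZS}, but Shitov~\cite{Shi} refuted it in general, and Tardif~\cite{Tar} did so for the minimum five. Raanes~\cite{Raa} has recently refuted the \textit{weak} conjecture, which said that the chromatic number of the product tends to infinity with those of the factors; see~\cite[Section 3.1]{Zei} for a correction to his bound. Nevertheless, the limiting case of the weak conjecture is a theorem of Hajnal~\cite{Haj}: a product of two graphs of infinite chromatic number has infinite chromatic number. The Borel problem was studied by Todor\v{c}evi\'c and Vidny\'anszky~\cite{TV}, who disproved an effective version of the equality. Two dichotomy theorems give positive results. If the right side of (B) is at least three, then so is the left side~\cite{CMSV}. If the right side is uncountable, then so is the left side, because one graph $\Go$ of uncountable Borel chromatic number has a Borel homomorphism to every other such graph~\cite{KST}. In the negative direction, He~\cite{He} found factors with Borel chromatic numbers $\aleph_0$ and $4$ and a product with Borel chromatic number $3$. As far as we know, the Borel form of Hajnal's theorem has remained open, and by that theorem no disjoint union of finite counterexamples can refute it.

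We refute it by constructing a locally finite Borel graph $G$ such that
$$\cb(G)=\aleph_0,\qquad\cb(G\times\Sh)=3,\qquad\cb(G\times\Go)\leqslant9,$$
where $\Sh$ is the shift graph of~\cite{KST}, which has $\cb(\Sh)=\aleph_0$. We also determine all possible values in the countable range. For $a,b,c\in\{1,2,\ldots,\aleph_0\}$, there are Borel graphs with Borel chromatic numbers $a$ and $b$ whose product has Borel chromatic number $c$ if and only if
$$c=\min\{a,b\}\qquad\text{or}\qquad3\leqslant c\leqslant\min\{a,b\}.\eqno{\mathrm{(C)}}$$

\bigskip

Let $X$ be the space of infinite subsets of $\N=\{0,1,\ldots\}$. We list the elements of $x\in X$ as $x_0<x_1<\ldots$ and put $Sx=x\setminus\{x_0\}$; the letter $S$ also denotes the removal of the first term of any infinite sequence. For a finite set $B$ of positive integers, the graph $\Sh_B$ has vertex set $X$ and joins $x$ to $S^bx$ for all $b\in B$. The \textit{shift graph} is $\Sh=\Sh_{\{1\}}$. The Galvin--Prikry theorem~\cite{GP} states that every Borel map from $X$ to a finite set is constant on the infinite subsets of some $x\in X$, and, as noted in~\cite{KST}, this implies $\cb(\Sh)=\aleph_0$.

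Our plan is to let each edge of a finite graph shift $x$ at its own speed. The Galvin--Prikry theorem ignores the speeds, so the chromatic number survives. In a product with $\Sh$, however, there is a second set $y$, and we can look at how $x$ and $y$ interlace. An aperiodic pattern gives markers from which to count parity, and a periodic pattern cannot keep pace with all the speeds at once. The study of such patterns goes back to the oscillation theory of Todor\v{c}evi\'c~\cite{Tod}, and counting parity from markers is a standard device~\cite{KST}. Coprime periods were used, in a different way, in~\cite{Raa}.

Fix a finite graph $K$ of girth at least $6$, and orient its edges arbitrarily. Assign distinct primes $p_e\geqslant11$ to the edges, set $M=2\prod_e p_e$, and take any \textit{odd} positive integers $a_e$ with
$$a_e\equiv1\pmod{p_e},\qquad a_e\equiv0\pmod{p_f}\quad\text{for all edges }f\neq e.\eqno{(1)}$$
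The graph $K^*$ has vertex set $V(K)\times X$, and it joins $(u,x)$ to $(v,S^{a_e}x)$ for every edge $e$ directed from $u$ to $v$ and every $x\in X$. It is a Borel graph, and it is locally finite since $S$ is finite-to-one on $X$.

\begin{obs}\label{obs1}
We have $\cb(K^*)=\chi(K)$.
\end{obs}

\begin{proof}
The projection to $K$ gives $\cb(K^*)\leqslant\chi(K)$. If $\Psi$ is a proper Borel coloring of $K^*$ with finitely many colors, then the map $x\mapsto(\Psi(v,x))_{v\in V(K)}$ is constant on the infinite subsets of some $z\in X$. For an edge $e$ from $u$ to $v$, we get $\Psi(u,z)\neq\Psi(v,S^{a_e}z)=\Psi(v,z)$, so $\Psi(\cdot,z)$ is a proper coloring of $K$.
\end{proof}

Our colorings will factor through the circle $\R/\Z$. Two of its points are \textit{far} if their distance is at least $1/3$, that is, if their difference is within $1/6$ of $1/2$. Far points lie in different arcs among $[0,1/3)$, $[1/3,2/3)$, $[2/3,1)$. Thus a Borel map that sends adjacent vertices to far points gives a proper Borel $3$-coloring.

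Write $\Sigma=(\Z/M\Z)^2$. For a sequence $N=(N_0,N_1,\ldots)$ in $\Sigma^\N$ and $r\in\Sigma$, the sequence $N+r$ is obtained by adding $r$ to every term. The \textit{tail class} $[N]$ consists of all $N'$ such that $S^iN=S^jN'$ for some $i,j\in\N$. The tail classes of the eventually periodic sequences form a countable set $T$, and $\Sigma$ acts on $T$ by $[N]+r=[N+r]$. A sequence that is not eventually periodic is called \textit{aperiodic}.

\begin{claim}\label{cl2}
There is a map $\theta:V(K)\times T\to\R/\Z$ such that the points $\theta(u,\tau+(a_e,\pm1))$ and $\theta(v,\tau)$ are far, for every edge $e$ from $u$ to $v$, every $\tau\in T$, and both signs.
\end{claim}

\begin{proof}
We treat the orbits of $\Sigma$ on $T$ one at a time, so fix a class $[N]\in T$. The integers $j$ for which $N_{i+j}-N_i$ is constant for all large $i$ form a subgroup of $\Z$. Sending $j$ to this constant is a homomorphism onto the stabilizer of $[N]$. Hence the stabilizer is generated by a single element $(\alpha,\beta)$. It suffices to find a homomorphism $\lambda:\Sigma\to\R/\Z$ with $\lambda(\alpha,\beta)=0$ and a map $w:V(K)\to\R/\Z$ such that
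$$\lambda(a_e,\pm1)+w(u)-w(v)\eqno{(2)}$$
is within $1/6$ of $1/2$ for every edge $e$ from $u$ to $v$. Indeed, the formula $\theta(z,[N]+r)=\lambda(r)+w(z)$ is then unambiguous and has the required property. Put $h_e=(p_e-1)/(2p_e)$, so that $p_eh_e$ is an integer and $|h_e-1/2|\leqslant1/22$.

If all the primes $p_e$ divide $\alpha$, we take $\lambda(i,j)=i\sum_eh_e$ and $w=0$. Then $\lambda(\alpha,\beta)=0$, and (2) equals $h_e$ by (1).

Otherwise, fix an edge $e$, say from $u$ to $v$, such that $p_e$ does not divide $\alpha$. Choose an integer $\gamma$ with $\gamma\alpha\equiv\beta\pmod{p_e}$, and put $\lambda(i,j)=(j-\gamma i)h_e$. Again $\lambda(\alpha,\beta)=0$. If $\delta\in[-1/2,1/2]$ is congruent to $-\gamma h_e$ modulo $1$, then
$$\lambda(a_e,\pm1)=\pm h_e+\delta,\qquad\lambda(a_f,\pm1)=\pm h_e\quad\text{for }f\neq e.$$
We define $w(z)=\delta\cdot\min\{\operatorname{dist}(u,z),5\}/5$, where the distance is taken in the undirected graph $K-e$ and may be infinite. We have $w(u)=0$, and the girth condition gives $w(v)=\delta$, so (2) equals $\pm h_e$ on the edge $e$. Along any other edge, $w$ changes by at most $1/10$, so (2) is within $1/22+1/10<1/6$ of $1/2$.
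\end{proof}

\begin{claim}\label{cl3}
For every integer $J\geqslant1$, there is a Borel map $\eta$ from the aperiodic sequences in $\Sigma^\N$ to $\R/\Z$ with the following property. If $(a,b)\in\Sigma$ has $a$ odd, and one of the aperiodic sequences $N$ and $N'+(a,b)$ is obtained from the other by at most $J$ applications of $S$, then $\eta(N)$ and $\eta(N')$ are far.
\end{claim}

\begin{proof}
Since $M$ is even, $\pi(i,j)=i/2$ is a homomorphism $\Sigma\to\R/\Z$. It is enough to arrange that, for all aperiodic $N$,

\smallskip

\noindent (3.1) $\eta(N+r)=\eta(N)+\pi(r)$ for all $r\in\Sigma$,

\noindent (3.2) $\eta(S^jN)$ is within $1/6$ of $\eta(N)$ for $0\leqslant j\leqslant J$.

\smallskip

The sequence of differences $D_i=N_{i+1}-N_i$ is aperiodic, since an eventual period $q$ of $D$ would give the eventual period $Mq$ of $N$. In particular, for $P=(5J)!$, we have $D_i\neq D_{i+P}$ infinitely often. So some word $W=W_0\ldots W_P$ with $W_0\neq W_P$ occurs infinitely often in $D$, and we select the first such word in a fixed ordering. This choice does not change when $N$ is replaced by $SN$ or $N+r$. If two occurrences of $W$ started at a distance $d\leqslant5J$, then $W$ would have the period $d$, which divides $P$, and this would force $W_0=W_P$. Therefore, the starting positions $k<l$ of the first two occurrences satisfy $l-k>5J$.

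Let $\varepsilon\in\{0,1/2\}$ be the real number that represents $\pi(N_l-N_k)$. Let $g$ be the function that equals $1$ on $[0,J]$, vanishes on $[4J,\infty)$, and is linear on $[J,4J]$. The map
$$\eta(N)=\pi(N_k)+\varepsilon g(k)$$
is Borel and satisfies (3.1). If $j\leqslant k$, then passing to $S^jN$ changes only $g(k)$, which becomes $g(k-j)$. Hence $\eta$ moves by at most $\frac12\cdot\frac{j}{3J}\leqslant\frac16$. If $k<j\leqslant J$, then $g(k)=1$ and $\eta(N)=\pi(N_l)$. In this case, the first occurrence of $W$ in $S^jD$ starts at $l-j>4J$, so $\eta(S^jN)=\pi(N_l)$ as well. This proves (3.2).
\end{proof}

\bigskip

We turn to the products. The first step is to record the interlacing of two sets as a sequence in $\Sigma^\N$.

\begin{claim}\label{cl4}
If all elements of $B$ are congruent to $1$ modulo $M$, then $\cb(K^*\times\Sh_B)\leqslant3$. In particular, $\cb(K^*\times\Sh)\leqslant3$.
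\end{claim}

\begin{proof}
For $x,y\in X$, call an index $t$ \textit{occupied} if $y$ meets the interval $[x_t,x_{t+1})$. There are infinitely many occupied indices. We go through them in increasing order and write down the pairs
$$\bigl(t,\ |y\cap[0,x_{t+1})|\bigr)\bmod M.$$
This gives a sequence $N(x,y)\in\Sigma^\N$, which is a Borel function of $(x,y)$.

If $x$ is replaced by $Sx$, then the index $0$ disappears, the other indices decrease by one, and the second coordinates are unchanged. If $y$ is replaced by $Sy$, then only the first occupied index can cease to be occupied. Every remaining occupied index $t$ has $y_0<x_{t+1}$, so its second coordinate decreases by one. By induction, for all $a,b\in\N$,
$$N(S^ax,S^by)=S^jN(x,y)-(a,b)\quad\text{for some }j\in\{0,\ldots,a+b\}.\eqno{(4)}$$

An edge of the product comes from an edge $e$ of $K$, say from $u$ to $v$, and a number $b\in B$. It joins either
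$$((u,x),y)\text{ to }((v,S^{a_e}x),S^by),\qquad\text{or}\qquad((u,x),S^by)\text{ to }((v,S^{a_e}x),y).$$
Let $N$ and $N'$ be the sequences of its ends over $u$ and $v$, respectively, and put $J=\max_ea_e+\max B$. By (4) and the congruence $b\equiv1\pmod M$, one of $N$ and $N'+(a_e,\pm1)$ is obtained from the other by at most $J$ applications of $S$. Here the sign is plus for the first type of edges and minus for the second.

In particular, no edge joins a vertex with an eventually periodic sequence to a vertex with an aperiodic one. We send $((z,x),y)$ to $\theta(z,[N(x,y)])$ in the former case and to $\eta(N(x,y))$ in the latter. This map is Borel because there are only countably many eventually periodic sequences. By Claims~\ref{cl2} and~\ref{cl3}, it sends adjacent vertices to far points.
\end{proof}

To define $\Go$, fix binary strings $s_0,s_1,\ldots$ such that $s_m$ has length $m$ and every finite binary string is a prefix of some $s_m$. The vertices of $\Go$ are the subsets of $\N$, which we identify with infinite binary sequences. Two of them are adjacent if they differ in a single position $m$ and both begin with $s_m$. The Borel chromatic number of this graph is uncountable~\cite{KST}.

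\begin{claim}\label{cl5}
We have $\cb(K^*\times\Go)\leqslant9$.
\end{claim}

\begin{proof}
For $x\in X$, $y\subseteq\N$, and a finite binary string $\sigma$, let $N^\sigma(x,y)\in\Sigma^\N$ be the sequence whose term with index $t$ is
$$\bigl(t,\ |\{m\in y:\ m<x_t\text{ and }\sigma\text{ is a prefix of }s_m\}|\bigr)\bmod M.$$
Consider an arbitrary edge of the product. It joins $((u,x),y)$ to $((v,x'),y')$, where $x'=S^{a_e}x$ for an edge $e$ from $u$ to $v$, and $y,y'$ begin with some $s_m$ and differ only in the position $m$. Directly from the definition,

\smallskip

\noindent (5.1) $[N^\sigma(x,y)]=[N^\sigma(x',y')+(a_e,\pm1)]$ for one of the signs if $\sigma$ is a prefix of $s_m$,

\noindent (5.2) $S^{a_e}N^\sigma(x,y)=N^\sigma(x',y')+(a_e,0)$ if $\sigma$ is not a prefix of $s_m$.

\smallskip

\noindent So the set of those $\sigma$ for which $N^\sigma$ is aperiodic is the same at both ends of the edge. We will split the vertices into three Borel sets with no edges between them and color each set separately.

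The first set consists of the vertices at which $N^\varnothing$ is eventually periodic, where $\varnothing$ is the empty string. By (5.1) and Claim~\ref{cl2}, the map $((z,x),y)\mapsto\theta(z,[N^\varnothing(x,y)])$ gives a proper Borel $3$-coloring of this set.

Take a vertex outside the first set. The second coordinate of $N^\sigma$ differs from the sum of the second coordinates of $N^{\sigma0}$ and $N^{\sigma1}$ by an eventually constant sequence, and all the first coordinates are periodic. Hence, if $N^\sigma$ is aperiodic, then so is $N^{\sigma0}$ or $N^{\sigma1}$. Starting from the empty string and appending $0$ whenever possible, we get an infinite binary sequence $\xi=\xi(x,y)$ such that $N^\sigma$ is aperiodic for every prefix $\sigma$ of $\xi$. The function $\xi$ is Borel and takes equal values at adjacent vertices. So, at the ends of our edge, the symmetric differences $q=y\mathbin{\triangle}\xi$ and $q'=y'\mathbin{\triangle}\xi$ differ exactly in the element $m$.

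The second set consists of the vertices with $q$ finite, and it is properly colored by the parity of $|q|$. The third set consists of the vertices with $q\in X$. To such a vertex $((z,x),y)$, we assign a pair of colors. The first is the color of $((z,x),q)$ in the $3$-coloring of $K^*\times\Sh$ from Claim~\ref{cl4}. The second is the arc that contains $\eta(N^\sigma(x,y))$, where $\sigma$ is the prefix of $\xi$ of length $1+\min q$, and $\eta$ comes from Claim~\ref{cl3} with $J=\max_ea_e$.

If $m=\min(q\cup q')$, then $q$ and $q'$ are adjacent in $\Sh$, and the first colors of the two ends differ. Otherwise, we have $\min q=\min q'<m$, so both ends use the same string $\sigma$. The prefix $s_m$ of $y$ disagrees with $\xi$ in the position $\min q$, and hence $\sigma$ is not a prefix of $s_m$. The second colors then differ by (5.2) and Claim~\ref{cl3}.
\end{proof}

Erd\H{o}s~\cite{Erd} proved that finite graphs of girth at least $6$ have unbounded chromatic number. Deleting a vertex lowers the chromatic number by at most one, so there is a sequence $K^{(1)},K^{(2)},\ldots$ of such graphs, all non-bipartite, in which every chromatic number $3,4,\ldots$ occurs infinitely often. We build $G_n=(K^{(n)})^*$ for $n=1,2,\ldots$ in turn, with new primes each time. By the Chinese remainder theorem, the odd numbers $a_e$ used for $G_n$ can be chosen to satisfy (1) and also to be congruent to $1$ modulo all the primes used earlier. If $B$ is the set of these numbers, then the projection to $X$ is a Borel homomorphism $G_n\to\Sh_B$. Therefore, Claim~\ref{cl4} gives $\cb(G_m\times G_n)\leqslant3$ whenever $m<n$.

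For a nonempty set $A$ of indices, let $G_A$ be the disjoint union of the graphs $G_n$ with $n\in A$. It is locally finite, and Observation~\ref{obs1} and Claims~\ref{cl4} and~\ref{cl5} show that
$$\cb(G_A)=\sup_{n\in A}\chi(K^{(n)}),\qquad\cb(G_A\times\Sh)\leqslant3,\qquad\cb(G_A\times\Go)\leqslant9,$$
and that $\cb(G_A\times G_{A'})\leqslant3$ if $A$ and $A'$ are disjoint. By~\cite{CMSV}, there is a Borel graph with $\cb=3$ that has a Borel homomorphism to every Borel graph with $\cb\geqslant3$, and hence to every product of two such graphs. So the bounds equal to $3$ above are attained, and the union of all the $G_n$ is the graph $G$ announced at the beginning. The same result shows that (C) is necessary, since a product is edgeless only if one of its factors is.

The case $c=\min\{a,b\}$ of (C) is realized by complete graphs, and the other case extends to any number of factors. Let $f$ be a function from the nonempty subsets of $\{1,\ldots,k\}$ to $\{3,4,\ldots,\aleph_0\}$ such that $f(I')\leqslant f(I)$ whenever $I\subseteq I'$. Choose pairwise disjoint sets $A(I)$ with $\cb(G_{A(I)})=f(I)$, and let $H_i$ be the disjoint union of the graphs $G_{A(I)}$ with $i\in I$. Then
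$$\cb\Bigl(\prod_{i\in I}H_i\Bigr)=f(I)\quad\text{for every nonempty }I.$$
Indeed, this product is a disjoint union of products of graphs of the form $G_{A(I')}$. Those with two different factors have Borel $3$-colorings. The others are the powers of $G_{A(I')}$ with $I'\supseteq I$, which have Borel chromatic number $f(I')$. The case $k=2$ completes the proof of (C).

One range of values remains undecided. Adding a disjoint clique on $c$ vertices to both $G_A$ and $\Go$ shows that one factor can have $\cb=b$, the other can have uncountable $\cb$, and the product can have $\cb=c$ whenever $9\leqslant c\leqslant b\leqslant\aleph_0$. We do not know whether this is possible for $3\leqslant c\leqslant8$ and $b>c$.

Finally, the coloring in Claim~\ref{cl4} does not use the axiom of choice. In Solovay's model of $\mathrm{ZF}+\mathrm{DC}$, the conclusion of the Galvin--Prikry theorem holds for all maps from $X$ to finite sets~\cite{Mat}. In that model, $G$ and $\Sh$ have no finite proper colorings at all, while $G\times\Sh$ is $3$-colorable. Hence, if an inaccessible cardinal is consistent, Hajnal's theorem cannot be proved in $\mathrm{ZF}+\mathrm{DC}$.

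\begin{thebibliography}{99}

\bibitem{CMSV} R. Carroy, B. D. Miller, D. Schrittesser, Z. Vidny\'anszky, Minimal definable graphs of definable chromatic number at least three, \textit{Forum Math. Sigma} 9 (2021), e7.

\bibitem{EZS} M. El-Zahar, N. Sauer, The chromatic number of the product of two 4-chromatic graphs is 4, \textit{Combinatorica} 5 (1985), 121--126.

\bibitem{Erd} P. Erd\H{o}s, Graph theory and probability, \textit{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{GP} F. Galvin, K. Prikry, Borel sets and Ramsey's theorem, \textit{J. Symbolic Logic} 38 (1973), 193--198.

\bibitem{Haj} A. Hajnal, The chromatic number of the product of two $\aleph_1$-chromatic graphs can be countable, \textit{Combinatorica} 5 (1985), 137--139.

\bibitem{He} J. He, A four-color counterexample to Hedetniemi's conjecture for Borel graphs, preprint (2026), arXiv:2612.03444.

\bibitem{Hed} S. T. Hedetniemi, \textit{Homomorphisms of graphs and automata}, Technical Report 03105-44-T, University of Michigan, 1966.

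\bibitem{KST} A. S. Kechris, S. Solecki, S. Todor\v{c}evi\'c, Borel chromatic numbers, \textit{Adv. Math.} 141 (1999), 1--44.

\bibitem{Mat} A. R. D. Mathias, Happy families, \textit{Ann. Math. Logic} 12 (1977), 59--111.

\bibitem{Raa} S. Raanes, Counterexamples to the weak Hedetniemi conjecture, preprint (2026), arXiv:2608.07818.

\bibitem{Shi} Y. Shitov, Counterexamples to Hedetniemi's conjecture, \textit{Ann. of Math.} 190 (2019), 663--667.

\bibitem{Tar} C. Tardif, The chromatic number of the product of 5-chromatic graphs can be 4, \textit{Combinatorica} 43 (2023), 1067--1073.

\bibitem{Tod} S. Todor\v{c}evi\'c, Oscillations of sets of integers, \textit{Adv. in Appl. Math.} 20 (1998), 220--252.

\bibitem{TV} S. Todor\v{c}evi\'c, Z. Vidny\'anszky, A complexity problem for Borel graphs, \textit{Invent. Math.} 226 (2021), 225--249.

\bibitem{Zei} J. A. Zeiss, Hedetniemi's conjecture for Shannon OR-capacity: counterexamples and asymptotic separation, preprint (2026), arXiv:2610.41977.

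\end{thebibliography}

\end{document}
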